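\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\E{\mathbb{E}}
\newcommand\B{\mathcal{B}}
\newcommand\Eq{\mathcal{E}}
\newcommand\kn{\mathrm{kn}}
\newcommand\de{\mathrm{de}}
\newcommand\LP{\mathrm{LP}}
\newcommand\OPT{\mathrm{OPT}}
\newcommand\BROA{\mathrm{BROA}}
\newcommand\BD{\mathrm{eBDFPA}}
\newcommand\FPA{\mathrm{FPA}}
\newcommand\one{\mathbf{1}}

\title{Optimal Auctions with Manipulable Priors and Budgets:\\
First-Price Equivalence and Existence of Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

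\begin{document}
\maketitle

\begin{abstract}
An advertising platform sees bids but not values, so buyers can manipulate the prior against which it optimizes. Chen et al.\ showed that in the resulting unassured prior game, the Bayesian revenue-optimal auction and the budget-extracting bid-discount first-price auction have the same Nash equilibrium outcomes. Their theorem assumes a single item, truthful budgets, and strictly increasing differentiable virtual bids. It does not say what the equilibrium outcomes are, or whether there are any.

We remove these hypotheses and answer both questions. The equivalence holds for arbitrary bid distributions, known or declared budgets, finitely many contexts, any downward-closed supply, and both pure and mixed equilibria. Suppose further that the supply is a polymatroid, such as a single item or a list of ad slots. When buyers declare their budgets, the pure equilibrium outcomes are exactly those of the \emph{ordinary} first-price auction, which uses no prior and no budget control, and this set is never empty. When budgets are known, the pure equilibrium outcomes form a subset of the first-price ones. This subset can be empty even for two buyers with identical uniform values, but mixed equilibria exist under suitable tie-breaking. The equivalence fails for each of the three other mechanisms that Chen et al.\ consider.
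\end{abstract}

\section{Introduction}

Online advertising space is sold through a very large number of small auctions. Advertisers limit their total spending by setting budgets, and the platform adjusts its auctions so that the budgets are met on average. The revenue-optimal way of doing so depends on the advertisers' value distributions~\cite{BKMM}. The platform can estimate these only from bids, and an advertiser who understands this will choose her bid distribution strategically.

Chen et al.~\cite{Chen} model this interaction as the \emph{unassured prior game with budget constraints}. Their main theorem concerns the Bayesian revenue-optimal auction (BROA) and the budget-extracting bid-discount first-price auction (eBDFPA). It states that the two are strategically equivalent and have the same Nash equilibrium outcomes when virtual bids are strictly increasing and differentiable~\cite[Theorems 4.2 and 4.3]{Chen}. They ask whether this survives misreported budgets and contextual values.

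Without budgets, more is known. Tang and Zeng~\cite{TZ} showed that Myerson's auction with manipulable priors is just the ordinary first-price auction (FPA). With budgets, eBDFPA still depends on the reported priors: it computes discount multipliers from all of them, so one buyer's deviation changes how her rivals are treated. This leads to the following question.

\medskip
\emph{What are the equilibria of the optimal budget-constrained auction under unassured priors? Do they exist, and do they differ from those of an auction that ignores priors and budgets?}
\medskip

\subsection{Main Contributions}

Write $\Eq^{\kn}$ and $\Eq^{\de}$ for the sets of pure equilibrium utility-revenue profiles when budgets are known to the seller, as in~\cite{Chen}, and when they are declared by the buyers. For a single item, or any polymatroid supply, and for arbitrary value distributions, we prove
\[
\Eq^{\kn}(\BROA)=\Eq^{\kn}(\BD)\ \subseteq\ \Eq^{\de}(\BROA)=\Eq^{\de}(\BD)=\Eq(\FPA)\neq\emptyset .
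\]
Chen et al.\ proved the first equality for a single item and restricted reports.

\paragraph{Equivalence without restrictions on reports.}
Theorem~\ref{thm:equiv} allows irregular distributions, atoms, misreported budgets, finitely many contexts and any downward-closed supply. It also covers mixed equilibria. This settles the question of~\cite{Chen} on budget manipulation for these two mechanisms, and their question on contexts when there are finitely many.

\paragraph{Reduction to the ordinary first-price auction.}
With declared budgets, the optimal auction has exactly the pure equilibrium outcomes of FPA with buyers who manage their own budgets (Theorem~\ref{thm:declared}). The main steps are that no buyer is ever discounted in a pure equilibrium, and that a buyer can always secure her first-price payoff however the multipliers react. We also prove that such first-price equilibria exist for asymmetric buyers.

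\paragraph{Existence with known budgets.}
One would like the inclusion above to be an equality. It is not: on a robust family of two-buyer instances, BROA and eBDFPA have no pure equilibrium (Theorem~\ref{thm:none}). There the theorem of~\cite{Chen} equates two empty sets. Mixed equilibria always exist if ties are broken in favor of the buyers' total utility (Theorem~\ref{thm:mixed}). Finally, eBDFPA is the only one of the four simple mechanisms in~\cite{Chen} that shares its equilibrium outcomes with BROA (Proposition~\ref{prop:others}).

\subsection{Related Work}

\paragraph{Prior manipulation.}
The model is due to Tang and Zeng~\cite{TZ}, and Deng, Lin and Xiao~\cite{DLX} carry it to sponsored search. Neither paper has budgets. We use the correspondence between bids and virtual bids from~\cite{TZ,Chen}, and the observation in~\cite{TZ} that an irregular report can be replaced by its ironing. The dual description of the optimal multipliers comes from~\cite{BKMM,Chen}. Deng et al.~\cite{DGLWZ} design mechanisms in which reporting the true distribution is optimal.

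\paragraph{Equilibria with budget-constrained buyers.}
Balseiro, Kroer and Kumar~\cite{BKK} show that standard auctions with average budget constraints have symmetric equilibria in which buyers scale down their values and then bid as usual. We borrow this \emph{value pacing} description. Their buyers are drawn from a common population and their contexts have a density, whereas our buyers have fixed budgets and need not be symmetric. Feng, Lucier and Slivkins~\cite{FLS} study strategic budget declaration when the platform computes a first-price pacing equilibrium~\cite{FPPE}. Our example for pacing in Proposition~\ref{prop:others} is a proportional-sharing equilibrium of the kind they analyze. Recent work extends pacing equilibria to general mechanisms~\cite{AK}, treats pacing multipliers as strategies~\cite{FKL}, and bounds the liquid welfare of budgeted auctions~\cite{KST}. In these three papers the seller does not optimize against reported priors.

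\paragraph{Discontinuous games.}
We construct first-price equilibria by discretizing bids and passing to a limit, as in~\cite{Athey,JS}. Treating tie-breaking as part of the solution follows~\cite{SZ,JSSZ}. Our best-response lemma is a form of payoff security~\cite{Reny}, proved by the classical sensitivity argument for saddle values~\cite{Mills}. The failure of pure equilibria resembles that in Bertrand--Edgeworth competition~\cite{DM}, with budgets in the role of capacities.

\section{Model}\label{sec:model}

There are $n$ buyers, and the seller has an opportunity cost $\lambda\in(0,1)$ per unit allocated. A public context $\omega$ is drawn from a finite set. Independently, each buyer $i$ draws a uniform quantile $q_i\in[0,1]$. Let $\B$ be the set of functions $b(\omega,q)\in[0,1]$ that are nondecreasing in $q$, identified when they agree almost everywhere. By Helly's selection theorem, $\B$ is compact in the $L^1$ metric. Buyer $i$ has a value quantile function $v_i\in\B$ and a budget $\rho_i>0$. Values are \emph{atomless} if each $v_i$ is strictly increasing in $q$.

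We suppress $\omega$ from the notation. Operations on functions of the quantile, such as rearranging or taking a concave envelope, are performed in each context separately. Budgets and multipliers are common to all contexts.

\paragraph{Allocations and utilities.}
The supply is a nonempty, compact, convex, downward-closed set $K\subseteq[0,1]^n$. It is a \emph{polymatroid} if $K=\{z\ge0:\sum_{i\in S}z_i\le f(S)\ \forall S\}$ for a nondecreasing submodular $f$ with $f(\emptyset)=0$. A single item, identical units with unit-demand buyers, and ad slots are polymatroids.

An \emph{allocation} is a measurable map $X(\omega,q_1,\dots,q_n)\in K$, with interim allocations $x_i=\E[X_i\mid\omega,q_i]$. It is \emph{monotone} if every $x_i$ is nondecreasing in $q_i$. An \emph{outcome} $(X,P)$ consists of a monotone allocation and expected payments $P_i$. The utilities and the revenue are
\[
U_i=\begin{cases}\E[v_iX_i]-P_i&\text{if }P_i\le\rho_i,\\-\infty&\text{otherwise,}\end{cases}
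\qquad W=\sum_i\bigl(P_i-\lambda\E[X_i]\bigr).
\]

\paragraph{The unassured prior game.}
A \emph{mechanism} specifies a set of admissible outcomes for each profile of reports. A (tie-breaking) \emph{rule} selects one of them for each profile. The game proceeds as follows.
\begin{enumerate}
\item[\textbf{Step 1.}] The seller commits to a mechanism and a rule.
\item[\textbf{Step 2.}] Each buyer reports a bidding quantile function in $\B$ and a budget $r_i$. With \emph{known budgets}, $r_i=\rho_i$. With \emph{declared budgets}, $r_i\in(0,\infty)$ is arbitrary.
\item[\textbf{Step 3.}] The selected outcome is implemented.
\end{enumerate}
A mixed strategy is a Borel distribution over reports, and the seller sees its realization. A profile is an \emph{equilibrium} under a rule if its payoffs are measurable and no buyer has a report with higher expected utility. If the payoff of a deviation is not measurable, we use its upper expectation.

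The \emph{utility-revenue profile} of an equilibrium is the expectation of $(U_1,\dots,U_n,W)$. The sets $\Eq^{\kn}(M)$ and $\Eq^{\de}(M)$ collect these profiles over the pure equilibria of mechanism $M$ under all rules.

\paragraph{Scores and supply functions.}
Let $s_i$ be bounded functions of $(\omega,q_i)$. An allocation \emph{follows the scores} $s$ if almost surely it maximizes $\sum_i(s_i-\lambda)z_i$ over $z\in K$. Fix $i$ and $s_{-i}$, and consider the random convex function
\[
\Phi(y)=\max_{z\in K}\Bigl\{(y-\lambda)z_i+\sum_{j\ne i}(s_j-\lambda)z_j\Bigr\}.
\]
The $i$th coordinates of the maximizers fill the interval $[\Phi'_-(y),\Phi'_+(y)]$. The \emph{supply function} facing $i$ is $G(y)=\E[\Phi'_+(y)\mid\omega]$. It is nondecreasing, right-continuous, and zero for $y<\lambda$. Every allocation following $s$ satisfies
\begin{equation}\label{eq:sandwich}
G(s_i-)\le x_i\le G(s_i).
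\end{equation}
Conversely, every measurable $x_i$ in this range is attained, by mixing the two extreme maximizers. For a single item, $G$ is the distribution function of $\max\{\lambda,\max_{j\ne i}s_j\}$.

\paragraph{Discussion of the model.}
The game of~\cite{Chen} has one context, a single item, known budgets and restricted reports. As there, buyers submit quantiles, so a rule may use quantiles to break ties. We call an allocation \emph{bid-based} if it depends only on the context and the realized bids, and a rule bid-based if it selects only such allocations.

\section{Mechanisms}\label{sec:mechanisms}

Table~\ref{tab:mech} defines our three main mechanisms. We write $b$ for bids in BROA and $c$ for bids in the first-price formats. In BROA, the seller treats each $b_i$ as a true value function.

\begin{table}[ht]
\centering
\caption{Admissible outcomes. All allocations are monotone.}\label{tab:mech}
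\small\medskip
\begin{tabular}{lp{0.76\textwidth}}
\toprule
Mechanism & Admissible outcomes\\
\midrule
BROA & Outcomes that maximize $W$ among mechanisms that are Bayesian incentive compatible and interim individually rational for the values $b$, and satisfy $P_i\le r_i$.\\[3pt]
eBDFPA & $P_i=\E[c_iX_i]$, and for some $\alpha\in[0,1]^n$, $X$ follows the scores $(\alpha_ic_i)_i$ and \eqref{eq:BE} holds.\\[3pt]
FPA & $P_i=\E[c_iX_i]$, and $X$ follows $c$. Reported budgets are ignored.\\
\bottomrule
\end{tabular}
\end{table}

In FPA each buyer must respect her own budget. Its pure equilibria, which we call \emph{first-price equilibria}, are Bayes--Nash equilibria with budget constraints in expectation. They do not depend on the budget regime.

\subsection{The Budget-Extracting Condition}

The condition on the multipliers in eBDFPA is that, for every $i$,
\begin{equation}\tag{BE}\label{eq:BE}
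P_i\le r_i,\qquad\text{with equality if }\alpha_i<1 .
\end{equation}
It is complementary slackness for the linear program
\[
\LP(c,r):\qquad\max_X\ \sum_i\E[(c_i-\lambda)X_i]\quad\text{s.t.}\quad\E[c_iX_i]\le r_i\ \text{ for all }i,
\]
in which $X$ ranges over all allocations, monotone or not. Denote its value by $\OPT(c,r)$.

\begin{lemma}\label{lem:LP}
The following hold for all $c\in\B^n$ and $r\in(0,\infty)^n$.
\begin{enumerate}
\item An allocation $X$ solves $\LP(c,r)$ if and only if there is $\alpha\in(-\infty,1]^n$ such that $X$ follows $(\alpha_ic_i)_i$ and \eqref{eq:BE} holds with $P_i=\E[c_iX_i]$. The set of these \emph{multiplier vectors} is the same for all solutions, and lies in $[\lambda,1]^n$.
\item There is a monotone bid-based solution.
\item If $(c^k,r^k)\to(c,r)$, then any sequence of solutions and multiplier vectors has a subsequence converging to a solution and a multiplier vector for $(c,r)$. The solutions converge weakly in $L^2$, and monotonicity is preserved.
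\end{enumerate}
\end{lemma}

So the admissible allocations of eBDFPA are the monotone solutions of $\LP(c,r)$.

For $b\in\B$, taken right-continuous, let $R(q)=(1-q)b(q)$ and let $\bar R$ be its least concave majorant on $[0,1]$. The ironed virtual bid is $\psi=-\bar R'$. Define
\[
g(b)=\max\{\psi,0\},\qquad h(c)(q)=\frac1{1-q}\int_q^1c(z)\,dz .
\]
We apply $g$ and $h$ to profiles buyer by buyer, leaving budgets unchanged, and to mixed strategies by taking image measures.

\begin{lemma}\label{lem:BROA}
The maps $g,h:\B\to\B$ are Borel, and $g(h(c))=c$. Let $c=g(b)$. Every admissible outcome of BROA at $(b,r)$ is admissible for eBDFPA at $(c,r)$. The converse holds for every outcome if $b=h(c)$, and for bid-based outcomes of eBDFPA in general.
\end{lemma}

In particular, on strictly regular reports for a single item, BROA is the auction used in~\cite{BKMM,Chen}.

\section{Strategic Equivalence Results}\label{sec:equiv}

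The proofs for this section are in Appendix~\ref{app:equiv}. They use the structural results of Section~\ref{sec:structure}, which are proved independently.

\begin{definition}[\cite{Chen}]
Two mechanisms with fixed rules are \emph{strongly strategic-equivalent} if, in each direction, there is a map on bidding functions that preserves the utility-revenue profile when applied to every buyer's report.
\end{definition}

\subsection{General Case}

\begin{theorem}\label{thm:equiv}
For any supply, values and budgets, and in either budget regime:
\begin{enumerate}
\item Every bid-based rule for eBDFPA, applied to $g(b)$, is a rule for BROA. With these rules the two mechanisms are strongly strategic-equivalent under $g$ and $h$.
\item Ranging over all rules, BROA and eBDFPA have the same set of pure equilibrium utility-revenue profiles, and the same set of mixed equilibrium utility-revenue profiles.
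\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:dense}
Restricting reports as in~\cite{Chen} creates no new equilibria of BROA. Smooth functions with positive derivative are dense in $\B$, and their images under $h$ satisfy the restrictions. By Theorem~\ref{thm:BR}, these reports already give each buyer her full best-response value.
\end{remark}

\subsection{Declared Budgets}

Our main result identifies the common set of equilibrium outcomes.

\begin{theorem}\label{thm:declared}
If $K$ is a polymatroid, then for all values and budgets
\[
\Eq^{\de}(\BROA)=\Eq^{\de}(\BD)=\Eq(\FPA)\ne\emptyset .
\]
For every $K$, $\emptyset\neq\Eq(\FPA)\subseteq\Eq^{\de}(\BROA)$. If values are atomless, each of the three mechanisms has a pure equilibrium whose allocation dominates, coordinatewise, all other admissible allocations at the same reports.
\end{theorem}

The last sentence says that atomless values need no special tie-breaking. For a single item, any rule will do that sells when the highest bid (in BROA, virtual bid) equals $\lambda$ and the budgets are slack.

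The theorem extends the result of Tang and Zeng to budgets. In pure equilibrium, the seller's optimization over priors and budgets achieves nothing that an ordinary first-price auction does not.

\subsection{Known Budgets}

\begin{theorem}\label{thm:known}
For every $K$, $\Eq^{\kn}(\BD)\subseteq\Eq^{\de}(\BD)$. If $K$ is a polymatroid, the pure equilibria of eBDFPA with known budgets are exactly the first-price equilibria $(c,X)$ at which every buyer has the same best-response value in eBDFPA as in FPA. This last condition holds if $\E[c_j\one\{c_j\ge\lambda\}]<\rho_j$ for all $j$.
\end{theorem}

The condition can fail. If a rival exhausts her budget, then lowering one's own bids forces the seller to discount that rival, so the same allocation can be bought for less. With declared budgets, the rival prevents this by overstating her budget and limiting her spending herself. With known budgets she cannot.

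\begin{theorem}\label{thm:none}
Consider a single item, one context, $\lambda<0.45$, and two buyers with known budgets $\rho_1=\rho_2=1/4$ and arbitrary value distributions supported in $[0.9,1]$. Neither BROA nor eBDFPA has a pure equilibrium under any rule.
\end{theorem}

By Remark~\ref{rem:dense}, BROA has no pure equilibrium on these instances in the restricted game of~\cite{Chen} either. Randomization restores existence. Say that a rule \emph{favors total utility} if it selects an admissible outcome maximizing $\sum_iU_i$ whenever one exists.

\begin{theorem}\label{thm:mixed}
For any supply, values and known budgets, BROA and eBDFPA have mixed equilibria under every rule that favors total utility. Under any rule with measurable payoffs, and for every $\delta>0$, each has a mixed profile from which no buyer can gain more than $\delta$.
\end{theorem}

Exact existence cannot hold for every rule. A lone buyer with value and budget $1$ has no best response in eBDFPA if the rule rejects bids equal to $\lambda$.

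\subsection{The Other Mechanisms}

Chen et al.\ study three further single-item mechanisms. Each follows the scores $\alpha_ic_i$ and satisfies \eqref{eq:BE} for its own payments. Let $Y$ be the maximum of $\lambda$ and the rival scores. The winner pays $\alpha_ic_i$ in the pacing first-price auction (ePFPA), $Y$ in the pacing second-price auction (ePSPA), and $Y/\alpha_i$ in the bid-discount second-price auction (eBDSPA). They show that for symmetric buyers, under regularity conditions, all five mechanisms have the same \emph{attainable} symmetric outcomes. The equilibrium outcomes nevertheless differ.

\begin{proposition}\label{prop:others}
For each $M\in\{\mathrm{ePFPA},\mathrm{ePSPA},\mathrm{eBDSPA}\}$ there is an instance with two identical buyers in which $\Eq^{\kn}(M)\not\subseteq\Eq^{\kn}(\BROA)$.
\end{proposition}

\section{Structural Properties of Mechanisms}\label{sec:structure}

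\subsection{Best Responses in eBDFPA and BROA}

Utilities are discontinuous in the reports, because $\LP(c,r)$ may have many solutions. A buyer can steer the seller toward her favorite solution by moving her bids slightly toward her values.

\begin{lemma}[Tilting]\label{lem:tilt}
Fix $(c,r)$ and a set $S$ of buyers. Let $c_i^\epsilon=(1-\epsilon)c_i+\epsilon v_i$ for $i\in S$, and $c_i^\epsilon=c_i$ otherwise. Suppose that $\epsilon_k\downarrow0$, that $X^k$ solves $\LP(c^{\epsilon_k},r)$, and that $X^k\to X^*$ weakly. Then for some $\alpha\in[\lambda,1]^n$, $X^*$ maximizes $\sum_{i\in S}\alpha_i\E[(v_i-c_i)X_i]$ among the solutions of $\LP(c,r)$.
\end{lemma}

For a report profile $t=(c,r)$, let $\overline u_i(t)$ and $\underline u_i(t)$ be the supremum and infimum of $U_i$ over the solutions of $\LP(t)$, with payments $\E[c_iX_i]$. By Lemma~\ref{lem:LP}(3), $\overline u_i$ is upper semicontinuous, and $\underline u_i$ is lower semicontinuous on $\{r_i\le\rho_i\}$. For mixed strategies $\sigma_{-i}$ of the others, put
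\[
\beta_i(\sigma_{-i})=\sup_{t_i}\ \E_{t_{-i}\sim\sigma_{-i}}\bigl[\overline u_i(t_i,t_{-i})\bigr],
\]
where $t_i$ ranges over the reports allowed in the budget regime.

\begin{theorem}\label{thm:BR}
The following hold for every $K$ and in either regime.
\begin{enumerate}
\item Under every rule, buyer $i$'s best-response value is $\beta_i(\sigma_{-i})$ in eBDFPA and $\beta_i(g(\sigma_{-i}))$ in BROA. This remains true if her bids are confined to a dense set $\mathcal D\subseteq\B$ in eBDFPA, or to a set containing $h(\mathcal D)$ in BROA.
\item Against pure strategies, $\beta_i$ is the same whether or not buyer $i$ may misreport her budget.
\item At a pure equilibrium of eBDFPA, the only multiplier vector is $(1,\dots,1)$.
\end{enumerate}
\end{theorem}

Thus an admissible outcome at pure reports is an equilibrium exactly when $U_i=\beta_i$ for all $i$, whatever the rule does at other reports.

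\subsection{First-Price Equilibria}

Fix $c_{-i}$, and let $G_i$ be the supply function facing $i$ for the scores $c_{-i}$. For $0\le u\le G_i(1)$, the unit price of the interim allocation $u$ is $Q_i(u)=\min\{y\ge\lambda:G_i(y)\ge u\}$. Define the \emph{first-price benchmark}
\begin{equation}\label{eq:B}
B_i=\sup\bigl\{\E[(v_i-Q_i(\xi))\,\xi]\ :\ \E[\xi\,Q_i(\xi)]\le\rho_i\bigr\},
\end{equation}
where $\xi\in[0,G_i(1)]$ ranges over random variables jointly distributed with $(\omega,q_i)$.

\begin{theorem}\label{thm:FPA}
Under every rule, buyer $i$'s best-response value in FPA is $B_i$. An admissible outcome of FPA is an equilibrium if and only if for each $i$ there is $\theta_i\in(0,1]$ such that $P_i\le\rho_i$, $(1-\theta_i)(\rho_i-P_i)=0$, and almost surely
\begin{equation}\label{eq:pace}
(\theta_iv_i-c_i)\,x_i=\sup_{y\in[0,1]}(\theta_iv_i-y)\,G_i(y).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:exist}
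For any supply, values and budgets, there is a first-price equilibrium $(c,X)$. If values are atomless, it can be chosen so that $X$ dominates, coordinatewise, every allocation following $c$.
\end{theorem}

The last result compares the two best-response values.

\begin{theorem}\label{thm:compare}
Fix pure reports $(c_{-i},r_{-i})$. If $K$ is a polymatroid, then $\beta_i\ge B_i$. For every $K$, if $\E[c_j\one\{c_j\ge\lambda\}]<r_j$ for all $j\ne i$, then $\beta_i\le B_i$.
\end{theorem}

For the first inequality it is not enough to copy a first-price deviation. The rivals' multipliers may fall, so that the deviator wins more and exceeds her budget. We instead fix the \emph{allocation} she wants and obtain a cheaper bid for it from the dual of an auxiliary program.

\section{Concluding Remarks}

For polymatroid supply, manipulable priors and budgets reduce the optimal budget-constrained auction, in pure equilibrium, to the ordinary first-price auction. Known budgets add no pure equilibrium outcomes and may remove all of them.

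Three questions remain. First, we do not know whether $\Eq^{\de}(\BROA)\subseteq\Eq(\FPA)$ holds beyond polymatroids. Second, the exact equilibria in Theorem~\ref{thm:mixed} use a tie-breaking rule that depends on the true values. We have not shown that one value-independent rule gives exact mixed equilibria for all atomless values. Third, we treat only finitely many contexts, and our existence proofs use this for compactness.

\appendix

\section{Proofs in Section \ref{sec:mechanisms}}

We use three standard facts throughout the appendices.

\paragraph{Limits.}
The allocations form a convex, weakly compact subset of $L^2$. If uniformly bounded scores satisfy $s^k\to s$ in $L^1$, and $X^k\to X$ weakly, then $\E[s_i^kX_i^k]\to\E[s_iX_i]$. An allocation follows $s$ exactly when
\[
\E\sum_i(s_i-\lambda)X_i=\E\max_{z\in K}\sum_i(s_i-\lambda)z_i ,
\]
so this property passes to such limits. So does monotonicity, since it defines a closed convex set.

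\paragraph{Lagrange duality \cite[Chapter 8]{Luenberger}.}
Maximize a bounded linear objective over a convex set, subject to finitely many linear inequalities that all hold strictly at some point. Then there are nonnegative multipliers for which the constrained supremum equals the supremum of the Lagrangian over the set. A feasible point is optimal if and only if it maximizes this Lagrangian and satisfies complementary slackness.

\paragraph{Rearrangement (Hardy--Littlewood).}
Let $\xi$ be jointly distributed with $(\omega,q_i)$, and let $\hat\xi$ be the nondecreasing function of $q_i$ with the same law given $\omega$. Then $\E[v_i\varphi(\hat\xi)]\ge\E[v_i\varphi(\xi)]$ for every bounded nondecreasing $\varphi$, which may depend on $\omega$.

\subsection{Proof of Lemma \ref{lem:LP}}

The program has a solution by weak compactness, and $X=0$ is strictly feasible. With multipliers $1-\alpha_i\ge0$, its Lagrangian is
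\begin{equation}\label{eq:L}
L(X,\alpha)=\sum_i\E[(\alpha_ic_i-\lambda)X_i]+\sum_i(1-\alpha_i)r_i .
\end{equation}
The conditions in part 1 say that $(X,\alpha)$ is a saddle point, that is,
\begin{equation}\label{eq:saddle}
L(X',\alpha)\le L(X,\alpha)\le L(X,\alpha')\qquad\text{for all allocations }X'\text{ and all }\alpha'\le1 .
\end{equation}
By duality, $X$ is a solution exactly when it is part of a saddle point, and then $L(X,\alpha)=\OPT(c,r)$. Saddle points form a product set. If $\alpha_i<\lambda$, then $\alpha_ic_i<\lambda$ everywhere, so $X_i=0$ by downward closure. Then $P_i=0<r_i$, contradicting \eqref{eq:BE}. This proves part 1.

For part 2, condition any solution on the context and the realized bids. This preserves payments and revenue, so the result is a bid-based solution. Its interim allocation $x_i$ is a function of $c_i$. Since $\alpha_i>0$, \eqref{eq:sandwich} shows that this function is nondecreasing.

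Part 3 follows from compactness, because the conditions in part 1 pass to limits. \qed

\subsection{Proof of Lemma \ref{lem:BROA}}

We have $R(q)\le1-q$ and $R(1)=0$, so $\psi\le1$ and $g(b)\in\B$. The value of $\bar R$ at an interior point is a supremum over chords of $R$ with rational endpoints, so $g$ is Borel. The function $h(c)$ is nondecreasing with values in $[0,1]$, and $h$ is continuous by dominated convergence. For $b=h(c)$, the curve $R(q)=\int_q^1c$ is concave. Hence $R=\bar R$ and $g(b)=c$.

Fix a buyer, a context, and a nondecreasing right-continuous interim allocation $x$. Let $dx$ be its Stieltjes measure on $[0,1)$, with mass $x(0)$ at $0$. By Myerson's payment formula~\cite{Myerson}, the threshold payment $\int_{[0,q]}b\,dx$ is incentive compatible and individually rational, and no such payment is larger. For the latter claim, add the downward incentive constraints along a partition of $[0,q]$ and refine the partition. The expected threshold payment is
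\begin{equation}\label{eq:pay}
\int R\,dx\ \le\ \int\bar R\,dx\ =\ \int_0^1\psi x\,dq\ \le\ \int_0^1cx\,dq .
\end{equation}

Equality holds throughout if $b=h(c)$. It also holds if $x$ is a function of $c$ that vanishes where $c=0$. Indeed, $R$ is upper semicontinuous, so $\{R<\bar R\}$ is an open subset of $(0,1)$, and $\bar R$ is affine on each of its components. There $c$ and $x$ are constant, so $dx$ gives this set no mass.

A bid-based solution of $\LP(c,r)$ has this form. So in both cases of the converse, threshold payments implement the given outcome with $P_i=\E[c_iX_i]$ and revenue $\OPT(c,r)$. At least one such outcome exists, by Lemma~\ref{lem:LP}(2).

Now let $(X,P)$ come from any incentive compatible, individually rational mechanism with $P\le r$. Let $\alpha$ be a multiplier vector for $\LP(c,r)$. By \eqref{eq:pay}, $P_i\le\alpha_i\E[c_iX_i]+(1-\alpha_i)r_i$. Therefore
\[
W\le L(X,\alpha)\le\OPT(c,r).
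\]
So the optimal revenue is $\OPT(c,r)$, which proves the converse. If $W=\OPT(c,r)$, then $\alpha_i>0$ forces $P_i=\E[c_iX_i]$ for all $i$. Then $X$ solves $\LP(c,r)$, which proves the first claim. \qed

\section{Proofs in Section \ref{sec:equiv}}\label{app:equiv}

\subsection{Proof of Theorem \ref{thm:equiv}}

Part 1 follows from Lemma~\ref{lem:BROA}: the outcome of BROA at $b$ is that of eBDFPA at $g(b)$, and $g(h(c))=c$.

For part 2, let $A$ be the set of report profiles $t$ at which one admissible outcome of eBDFPA gives every buyer $i$ the utility $\overline u_i(t)>-\infty$. This set is Borel. Indeed, it is where the maximum of $\sum_iU_i$ over admissible outcomes is finite and equals $\sum_i\overline u_i$, and both functions are upper semicontinuous. Call a mixed profile $\sigma$ \emph{stable} if $\sigma(A)=1$ and $\E_\sigma[\overline u_i]=\beta_i(\sigma_{-i})$ for all $i$.

\begin{lemma}\label{lem:stable}
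If $\tau$ is an equilibrium of eBDFPA (respectively BROA) under some rule, then $\sigma=\tau$ (respectively $g(\tau)$) is stable. Conversely, if $\sigma$ is stable, then $\sigma$ and $h(\sigma)$ are equilibria of eBDFPA and BROA under every rule that favors total utility. In all cases the utility-revenue profile is $\E_\sigma[(\overline u_1,\dots,\overline u_n,\OPT)]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:BROA}, an outcome of BROA at $b$ is an outcome of eBDFPA at $g(b)$. So in either mechanism the realized utility is at most $\overline u_i$, and the revenue is $\OPT$. In an equilibrium, Theorem~\ref{thm:BR}(1) gives
\[
0\le\beta_i(\sigma_{-i})\le\E[U_i]\le\E_\sigma[\overline u_i]\le\beta_i(\sigma_{-i}).
\]
Hence $U_i=\overline u_i$ almost surely for all $i$, and $\sigma$ is stable.

Conversely, let $\sigma$ be stable. At $t\in A$, a rule that favors total utility gives each buyer $\overline u_i(t)$. The same holds for BROA at $h(t)$, where the admissible outcomes are the same. So each buyer obtains $\beta_i(\sigma_{-i})$, which is her best-response value.
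\end{proof}

The maps $g$ and $h$ send pure profiles to pure profiles, so the lemma proves part 2. \qed

\subsection{Proof of Theorem \ref{thm:declared}}

Let $(c,X)$ be a first-price equilibrium, and let every buyer declare $r_i=2$ in eBDFPA. These budgets cannot bind, so the admissible outcomes at $(c,r)$ are those of FPA at $c$. By Theorems~\ref{thm:FPA} and~\ref{thm:compare}, $U_i=B_i\ge\beta_i$. So the outcome is an equilibrium of eBDFPA. By Lemma~\ref{lem:BROA} and Theorem~\ref{thm:BR}(1), it is also an equilibrium of BROA at $(h(c),r)$, where the admissible outcomes are again the same. Together with Theorem~\ref{thm:exist}, this proves the statements for general $K$ and for atomless values.

Conversely, let $K$ be a polymatroid and consider a pure equilibrium of eBDFPA. By Theorem~\ref{thm:BR}(3), its allocation follows $c$, so the outcome is admissible for FPA. By Theorem~\ref{thm:compare}, $U_i=\beta_i\ge B_i$. So it is a first-price equilibrium. Theorem~\ref{thm:equiv} gives the remaining equality. \qed

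\subsection{Proof of Theorem \ref{thm:known}}

The inclusion follows from Theorem~\ref{thm:BR}(2). For a polymatroid, the preceding paragraph shows that a pure equilibrium with known budgets is a first-price equilibrium with $\beta_i=U_i=B_i$.

Conversely, a first-price equilibrium is admissible for eBDFPA at $(c,\rho)$ with all multipliers equal to $1$. It is therefore an equilibrium when $\beta_i=B_i$ for all $i$. The sufficient condition is Theorem~\ref{thm:compare}. \qed

\subsection{Proof of Theorem \ref{thm:none}}

By Theorem~\ref{thm:equiv} it suffices to treat eBDFPA. Suppose $(c,X)$ is a pure equilibrium. By Theorem~\ref{thm:known} it is a first-price equilibrium, so \eqref{eq:pace} holds for some $\theta_1,\theta_2$.

Let $\ell_i$ be the essential infimum of $c_i$, and let $m=\max\{\lambda,\ell_1,\ell_2\}$. Winning bids are almost surely at least $m$, and $G_i(y)>0$ for all $y>m$. If $m>\lambda$, the item is always sold, so $m\le P_1+P_2\le1/2$. Thus $m\le1/2$ in every case. Put $M=m/0.9$.

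\paragraph{Step 1: some buyer $k$ has $\theta_k\le M$.}
Otherwise, pick $y$ with $m<y<0.9\min_i\theta_i$. Then \eqref{eq:pace} gives a constant $\eta>0$ with $x_i\ge\eta$ almost surely for both buyers. So both always bid at least $m$, and $\ell_1=\ell_2=m$.

Since $G_i(c_i)\ge\eta$, right-continuity gives $G_i(m)\ge\eta$. Hence each buyer bids exactly $m$ with positive probability. For these types $\theta_iv_i>m$, so \eqref{eq:pace} with $y=m$ forces $x_i=G_i(m)$. Both buyers then receive the whole item on the event $c_1=c_2=m$, which is impossible.

\paragraph{Step 2: all bids are at most $M$.}
A type of buyer $k$ bidding above $M$ would win with positive probability at a price above $\theta_kv_k$. This makes the left side of \eqref{eq:pace} negative. So $c_k\le M$, and the other buyer $j$ has $G_j(M)=1$. A type of $j$ bidding above $M$ would then violate \eqref{eq:pace} at $y=M$.

\paragraph{Step 3: both budgets are exhausted.}
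If $P_i<1/4$, then $\theta_i=1$, and \eqref{eq:pace} at $y=M$ gives $(v_i-m)x_i\ge v_i-M$. Thus
\[
1-x_i\le\frac{M-m}{v_i-m}\le\frac{1/18}{2/5}=\frac5{36}.
\]
The other buyer then wins with probability at most $5/36$ and pays less than $1/4$. The same bound applies to her, so both win with probability at least $31/36$, a contradiction.

\paragraph{Step 4: the multipliers can be lowered.}
By Steps 2 and 3, $1/2=P_1+P_2\le M$, so $m\ge0.45>\lambda$. Let $a=\lambda/m<1$. The allocation gives the whole item to the highest bidders, and $a\max\{c_1,c_2\}\ge\lambda$. So $X$ follows $(ac_1,ac_2)$. Both budgets are exhausted, so $(a,a)$ is a multiplier vector. This contradicts Theorem~\ref{thm:BR}(3). \qed

\subsection{Proof of Theorem \ref{thm:mixed}}

We use the theorem of Simon and Zame~\cite{SZ}. Let the strategy spaces be compact metric, and let $\Gamma$ be a bounded correspondence from strategy profiles to $\mathbb R^n$ with closed graph and nonempty convex values. Then $\Gamma$ has a Borel selection for which the game has a mixed Nash equilibrium.

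Let $\Gamma(c)$ be the set of utility vectors of admissible outcomes of eBDFPA at $(c,\rho)$. The monotone solutions of $\LP(c,\rho)$ form a nonempty convex set on which utilities are linear and bounded. The graph of $\Gamma$ is closed by Lemma~\ref{lem:LP}(3). So eBDFPA has a mixed equilibrium $\sigma$ under some rule. By Lemma~\ref{lem:stable}, $\sigma$ is stable, and the first claim follows.

For the second claim, tilt all buyers' reports as in Lemma~\ref{lem:tilt}, and let $\sigma^\epsilon$ be the image of $\sigma$. At $c\in A$, one solution maximizes every buyer's utility at once. Any maximizer of a positively weighted sum of utilities then does the same. So Lemma~\ref{lem:tilt} gives $\underline u_i(c^\epsilon)\to\overline u_i(c)$. By bounded convergence,
\[
\E_{\sigma^\epsilon}[\underline u_i]\to\beta_i(\sigma_{-i})\qquad\text{as }\epsilon\to0 .
\]

Now take any $\epsilon_k\downarrow0$ and deviations $d_k\in\B$. By compactness we may assume $d_k\to d$. Upper semicontinuity and Fatou's lemma give
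\[
\limsup_k\E_\sigma[\overline u_i(d_k,c^{\epsilon_k}_{-i})]\le\E_\sigma[\overline u_i(d,c_{-i})]\le\beta_i(\sigma_{-i}).
\]
Hence $\limsup_{\epsilon\to0}\beta_i(\sigma_{-i}^\epsilon)\le\beta_i(\sigma_{-i})$. For small $\epsilon$, no buyer can gain more than $\delta$ at $\sigma^\epsilon$ in eBDFPA, or at $h(\sigma^\epsilon)$ in BROA. \qed

\subsection{Proof of Proposition \ref{prop:others}}

Take one context, $v_1=v_2=1$ and $\lambda=0.1$.

\paragraph{ePFPA and ePSPA.}
Let $\rho_1=\rho_2=1/4$, so that $\Eq^{\kn}(\BROA)=\emptyset$ by Theorem~\ref{thm:none}. Let both buyers bid $1$, with multipliers $1/2$ and the item split evenly. Each pays $1/4$ and has utility $1/4$.

Suppose one buyer deviates, and let $y$ be the rival's new multiplier. The deviator pays at least $y$ per unit, so she gains nothing if $y=1$. If $y<1$, the rival spends $1/4$ at unit prices of at most $y$, so the rival wins with probability at least $1/(4y)$. The deviator's utility is then at most
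\[
(1-y)\Bigl(1-\frac1{4y}\Bigr)=\frac54-y-\frac1{4y}\le\frac14 .
\]
So the profile is an equilibrium of both mechanisms.

\paragraph{eBDSPA.}
Let $\rho_1=\rho_2=1$. Buyer 1 bids $1$ and buyer 2 bids $0$, with multipliers $1$. Buyer 1 obtains $1-\lambda$, the largest possible utility. After a deviation by buyer 2, either buyer 1 keeps the multiplier $1$, so that winning costs at least $1$, or she spends $1$ and therefore always wins. So this is an equilibrium.

In a first-price equilibrium with $U_1=1-\lambda$, buyer 1 would always win with the bid $\lambda$. Then $U_2=0<B_2$, which is impossible. By Theorems~\ref{thm:equiv} and~\ref{thm:known}, the profile is not in $\Eq^{\kn}(\BROA)$. \qed

\section{Proofs in Section \ref{sec:structure}}

\subsection{Proof of Lemma \ref{lem:tilt}}

Let $\alpha^k$ be a multiplier vector for $\LP(c^{\epsilon_k},r)$, and pass to a subsequence with $\alpha^k\to\alpha$. By Lemma~\ref{lem:LP}(3), $(X^*,\alpha)$ is a saddle point for $\LP(c,r)$. Write
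\[
D(X,\gamma)=\sum_{i\in S}\gamma_i\E[(v_i-c_i)X_i].
\]
The Lagrangian of the tilted program is $L^k=L+\epsilon_kD$, with $L$ as in \eqref{eq:L}.

Let $X$ be any solution of $\LP(c,r)$, so that $(X,\alpha)$ is also a saddle point. Applying \eqref{eq:saddle} to both programs gives
\[
L^k(X,\alpha^k)\le L^k(X^k,\alpha^k)\le L^k(X^k,\alpha),\qquad
L(X^k,\alpha)\le L(X,\alpha)\le L(X,\alpha^k).
\]
Adding the outer inequalities and dividing by $\epsilon_k$ yields $D(X,\alpha^k)\le D(X^k,\alpha)$. In the limit, $D(X,\alpha)\le D(X^*,\alpha)$. \qed

\subsection{Proof of Theorem \ref{thm:BR}}

\paragraph{Part 1.}
For a report $t_i=(c_i,r_i)$, let $t_i^\epsilon=\bigl((1-\epsilon)c_i+\epsilon v_i,\ \min\{r_i,\rho_i\}\bigr)$. We claim that for every $t_{-i}$,
\begin{equation}\label{eq:secure}
\liminf_{\epsilon\downarrow0}\underline u_i(t_i^\epsilon,t_{-i})\ge\overline u_i(t_i,t_{-i}).
\end{equation}
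Let $X$ solve $\LP(t_i,t_{-i})$ with $\E[c_iX_i]\le\rho_i$. If there is no such $X$, the right side is $-\infty$. The allocation $X$ remains a solution when $r_i$ is lowered to $\min\{r_i,\rho_i\}$.

Take any solutions $X^k$ at $(t_i^{\epsilon_k},t_{-i})$ with $\epsilon_k\downarrow0$, and pass to a weak limit $X^*$. They respect the true budget, and their utilities converge to $\E[(v_i-c_i)X_i^*]$. By Lemma~\ref{lem:tilt} with $S=\{i\}$, this is at least $\E[(v_i-c_i)X_i]$. This proves \eqref{eq:secure}.

The report $t_i^\epsilon$ does not depend on $t_{-i}$, and utilities are at least $-1$ when $r_i\le\rho_i$. So Fatou's lemma shows that $\E_{\sigma_{-i}}[\underline u_i]$ comes arbitrarily close to $\beta_i(\sigma_{-i})$ on reports with $r_i\le\rho_i$. By lower semicontinuity and Fatou's lemma again, bids in $\mathcal D$ suffice.

Under any rule for eBDFPA, the utility lies between $\underline u_i$ and $\overline u_i$. By Lemma~\ref{lem:BROA}, the utility in BROA at $b$ lies between their values at $g(b)$. Since $g(h(c))=c$, part 1 follows.

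\paragraph{Parts 2 and 3.}
Let $X$ solve $\LP(c,r)$ with multiplier vector $\alpha$ and $P_i\le\rho_i$. Replace buyer $i$'s report by $(\alpha_ic_i,\rho_i)$ and her multiplier by $1$. All scores and all other payments are unchanged, and she now pays $\alpha_iP_i\le\rho_i$. By Lemma~\ref{lem:LP}(1), $X$ solves the new program. So the best-case utility of this report, which states the true budget, is at least
\[
U_i+(1-\alpha_i)P_i .
\]
This proves part 2. If $\alpha_i<1$, then $P_i=r_i>0$, so $\beta_i>U_i$. By part 1 the outcome is not an equilibrium, which proves part 3. \qed

\subsection{Proof of Theorem \ref{thm:FPA}}

We drop the index $i$ from $G$, $Q$, $v$, $B$ and $\rho$. By rearrangement, it suffices in \eqref{eq:B} to consider nondecreasing functions $\xi=x(q_i)$.

\paragraph{No report yields more than $B$.}
Suppose $X$ follows $(s_i,c_{-i})$, where $s_i\le c_i$, and buyer $i$ pays $\E[c_iX_i]$. By \eqref{eq:sandwich}, $x_i\le G(c_i)$. So $Q(x_i)\le c_i$ wherever $x_i>0$. Either she exceeds her budget, or $x_i$ is feasible in \eqref{eq:B}. In both cases
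\begin{equation}\label{eq:upper}
U_i\le B .
\end{equation}
FPA is the case $s_i=c_i$.

\paragraph{$B$ can be approached under every rule.}
Let $x$ be feasible in \eqref{eq:B}, and put $s=Q(x)$. Write $x=\eta G(s)+(1-\eta)G(s-)$, where $\eta\in[0,1]$ depends on the type. Fix small $\delta,\epsilon>0$ and define a random bid.
\begin{itemize}
\item If $s=1$, or otherwise with probability $\delta$, bid $0$.
\item In the remaining case, bid uniformly in $(s,s+\epsilon(1-s))$ with probability $\eta$, and uniformly in $((1-\epsilon)s,s)$ with probability $1-\eta$.
\end{itemize}
Evaluate this bid as if a bid $y$ received $G(y)$. As $\epsilon\to0$, its spending tends to $(1-\delta)\E[sx\one\{s<1\}]<\rho$. Its utility tends to
\[
(1-\delta)\E[(v-s)x\one\{s<1\}]\ \ge\ (1-\delta)\E[(v-s)x].
\]

Rearranging the bid into $d\in\B$ keeps the spending and does not lower the utility. The law of $d$ has no atom except at $0$, so $G$ is almost surely continuous at $d$. By \eqref{eq:sandwich}, every rule gives the interim allocation $G(d)$. Letting $\delta\to0$ shows that the best-response value is $B$.

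\paragraph{Value pacing.}
For $\theta\in(0,1]$, let $\phi_\theta=\sup_{y\in[0,1]}(\theta v-y)G(y)\ge0$. This equals $\sup_u(\theta v-Q(u))u$, because $Q(G(y))\le y$ when $G(y)>0$, and $G(Q(u))\ge u$.

Random variables $\xi$ can be mixed, so the attainable pairs of utility and spending in \eqref{eq:B} form a convex set. The choice $\xi=0$ is strictly feasible. Lagrange duality with multiplier $(1-\theta)/\theta$ gives
\[
B=\min_{\theta\in(0,1]}\frac{\E[\phi_\theta]+(1-\theta)\rho}{\theta}.
\]
For an admissible outcome with $P_i\le\rho$, we have $(\theta v-c_i)x_i\le\phi_\theta$ pointwise, since $x_i\le G(c_i)$. Hence
\[
\theta U_i=\E[(\theta v-c_i)x_i]+(1-\theta)P_i\le\E[\phi_\theta]+(1-\theta)\rho .
\]
So $U_i=B$ exactly when equality holds here for some $\theta$. That is the stated condition. \qed

\subsection{Proof of Theorem \ref{thm:exist}}

\paragraph{A discretized game.}
For $k\ge1$, restrict bids to the grid $\{0\}\cup\{\lambda+(1-\lambda)l/k:0\le l\le k\}$. For each grid profile $y$, fix a maximizer $z(y)\in K$ of $\sum_i(y_i-\lambda)z_i$.

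Given the others' strategies, let $H_i(y)$ be buyer $i$'s expected allocation from the bid $y$ in a given context. By \eqref{eq:sandwich}, $H_i$ is nondecreasing and $H_i(0)=0$. Put $\tilde H_i(y)=H_i(y)+\one\{y>0\}/k$. Consider a game with two players for each $i$.
\begin{itemize}
\item The first chooses a distribution over grid bids $y_i$ for each $(\omega,q_i)$, and receives $\E[(\theta_iv_i-y_i)\tilde H_i(y_i)]$.
\item The second chooses $\theta_i\in[0,1]$ and receives $\theta_i(\rho_i-P_i)$, where $P_i=\E[y_iH_i(y_i)]$.
\end{itemize}
The strategy sets are convex, and compact in the weak topology. Each payoff is affine in the player's own strategy. It is also a polynomial in finitely many weakly continuous linear functionals, hence continuous. By the Glicksberg--Fan fixed point theorem~\cite{Glicksberg}, this game has a pure equilibrium.

Rearranging each random bid into a function $c_i^k\in\B$ preserves all bid distributions and lowers no payoff, so it preserves the equilibrium. For almost every type, $c_i^k$ maximizes $(\theta_i^kv_i-y)\tilde H^k_i(y)$ over the grid. Since $\tilde H_i^k(y)>0$ for $y>0$, we get $c_i^k\le\theta_i^kv_i$.

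If $P^k_i>\rho_i$, then $\theta_i^k=0$, so $c_i^k=0$ and $P^k_i=0$, a contradiction. If $P^k_i<\rho_i$, then $\theta_i^k=1$. Thus
\begin{equation}\label{eq:inv}
c_i^k\le\theta_i^kv_i,\qquad P_i^k\le\rho_i,\qquad(1-\theta_i^k)(\rho_i-P_i^k)=0 .
\end{equation}
The allocation $X^k=z(c^k)$ is monotone and follows $c^k$. For almost every type and every grid point $y$,
\begin{equation}\label{eq:grid}
(\theta_i^kv_i-c_i^k)x_i^k+1/k\ \ge\ (\theta_i^kv_i-y)^+H_i^k(y).
\end{equation}

\paragraph{The limit.}
Pass to a subsequence along which $\theta^k\to\theta$, $X^k\to X$ weakly, and, by Helly's theorem, $c^k\to c$ and $x^k\to x$ almost everywhere. Then $X$ is monotone and follows $c$, and \eqref{eq:inv} holds in the limit. Also $\theta_i>0$, since $\theta_i=0$ would give $P_i=0$ and hence $\theta_i=1$.

Fix $i$. Let $\Psi^k$ and $\Psi$ be the conditional expectations, given $\omega$, of the function $\Phi$ for the scores $c_{-i}^k$ and $c_{-i}$. These functions are convex, and $\Psi^k\to\Psi$ uniformly. Take $\lambda\le y<y'\le1$ and grid points $y_k\to y'$. Since $H_i^k(y_k)$ is a subgradient of $\Psi^k$ at $y_k$, for large $k$
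\[
H_i^k(y_k)\ \ge\ \frac{\Psi^k(y_k)-\Psi^k(y)}{y_k-y}\ \longrightarrow\ \frac{\Psi(y')-\Psi(y)}{y'-y}\ \ge\ G_i(y).
\]
Apply \eqref{eq:grid} at $y_k$, let $k\to\infty$, and then let $y'\downarrow y$. This gives
\[
(\theta_iv_i-c_i)x_i\ge(\theta_iv_i-y)^+G_i(y)\qquad\text{for all }y\in[\lambda,1).
\]
The right side vanishes for $y<\lambda$ and for $y=1$, and the left side is nonnegative. So \eqref{eq:pace} holds, and $(c,X)$ is a first-price equilibrium by Theorem~\ref{thm:FPA}.

\paragraph{Atomless values.}
We claim that $x_i=G_i(c_i)$ almost surely. Where $G_i$ is continuous at $c_i$, this follows from \eqref{eq:sandwich}. Otherwise $c_i$ is one of the countably many jump points of $G_i$. Since $\theta_iv_i$ is strictly increasing and $c_i\le\theta_iv_i$, almost every such type has $c_i<\theta_iv_i$. Then \eqref{eq:pace} with $y=c_i$ gives the claim.

We have $X_i\le\Phi'_+(c_i)$, and by the claim the two sides have equal expectations. So $X_i=\Phi'_+(c_i)$ almost surely. This is the largest amount that any allocation following $c$ can give to buyer $i$. \qed

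\subsection{Proof of Theorem \ref{thm:compare}}

\paragraph{The upper bound.}
Whatever buyer $i$ reports, a rival $j$ pays at most $\E[c_j\one\{c_j\ge\lambda\}]<r_j$, so $\alpha_j=1$. Every solution therefore follows $(\alpha_ic_i,c_{-i})$, and \eqref{eq:upper} gives $\beta_i\le B_i$.

\paragraph{The lower bound.}
Let $K$ be a polymatroid with rank function $f$. By the greedy algorithm~\cite{Edmonds}, for $y\ge\lambda$,
\[
\Phi'_+(y)=f(T\cup\{i\})-f(T),\qquad T=\{j\ne i:s_j>y\}.
\]
By submodularity, lowering the rivals' scores can only raise the supply function facing $i$.

Let $x$ be nondecreasing and feasible in \eqref{eq:B}, and let $\mathcal X(x)$ be the set of allocations whose $i$th interim allocation is $x$. Consider the auxiliary program
\[
\max_{X\in\mathcal X(x)}\ \sum_{j\ne i}\E[(c_j-\lambda)X_j]\quad\text{s.t.}\quad\E[c_jX_j]\le r_j\ \text{ for all }j\ne i .
\]
The set $\mathcal X(x)$ is convex and weakly compact. It contains the strictly feasible point with $X_i=x$ and $X_j=0$ for $j\ne i$. So there are a solution $X$ and numbers $\alpha_j\le1$ such that \eqref{eq:BE} holds for all $j\ne i$, and $X$ maximizes
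\[
\Lambda(X)=\sum_{j\ne i}\E[(\alpha_jc_j-\lambda)X_j]\qquad\text{over }\mathcal X(x).
\]

Let $G^\alpha$ be the supply function for the scores $(\alpha_jc_j)_{j\ne i}$, and let $Q^\alpha$ be its unit price function. We have $G^\alpha\ge G_i$, so
\[
s:=Q^\alpha(x)\le Q_i(x),\qquad s\in\B,\qquad G^\alpha(s-)\le x\le G^\alpha(s).
\]
By the converse of \eqref{eq:sandwich}, some $X^\circ\in\mathcal X(x)$ follows the scores $(s,(\alpha_jc_j)_{j\ne i})$. That is, $X^\circ$ maximizes $\Lambda+\E[(s-\lambda)X_i]$ over all allocations. The second term is constant on $\mathcal X(x)$, and $\Lambda(X)\ge\Lambda(X^\circ)$. So $X$ follows these scores too.

Now let buyer $i$ report $(s,\rho_i)$, and set $\alpha_i=1$. Under $X$ she pays $\E[sx]\le\E[xQ_i(x)]\le\rho_i$. By Lemma~\ref{lem:LP}(1), $X$ solves the seller's program for these reports. Therefore
\[
\beta_i\ \ge\ \E[(v_i-s)x]\ \ge\ \E[(v_i-Q_i(x))x].
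\]
Taking the supremum over $x$ gives $\beta_i\ge B_i$. \qed

\end{document}
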